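\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\qp}{q_{\mathrm{PCA}}}
\newcommand{\qa}{q_{\mathrm{AMP}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Computational Limits for Growing-rank Matrix Denoising\\ via Low-degree Polynomials}
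\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of $XX^\top$ under additive Gaussian noise, where $X$ is an $n\times m$ matrix with i.i.d.\ entries and the rank $m=n^\gamma$ is sublinear. Pourkamali, Barbier and Macris (2024) predicted that the minimum error is the same as in rank one for every $\gamma<1$. They conjectured that this error can be reached efficiently whenever the rank-one problem has no computational gap. We show that the answer changes at the rank $n^{2/k}$, where $k\ge3$ is the order of the first moment at which the prior differs from a Gaussian. Below this rank, we give a polynomial-time algorithm that attains the rank-one error of approximate message passing. Above it, we prove that polynomials of degree $n^{\delta}$ cannot improve on principal component analysis, whose error is strictly larger, although an exponential-time estimator still attains the smaller error. The results hold for every bounded centered prior and every signal strength above the spectral threshold, and they locate the critical rank up to logarithmic factors. For the Rademacher prior, which has no gap in rank one, a gap opens at rank $\sqrt n$. The lower bound, like that of Luo and Gao for graphon estimation, involves cumulants: we treat the cumulant series as operators, which yields the exact limiting risk.
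\end{abstract}

\section{Introduction}

The spiked Wigner model is a standard testing ground for principal component analysis (PCA), community detection and matrix factorization. One observes the symmetric matrix
\begin{equation}\label{eq:model}
Y=\sqrt{\lambda/n}\;M+Z,\qquad M=XX^\top,\qquad X\in\R^{n\times m}.
\end{equation}
The noise entries $Z_{ij}=Z_{ji}\sim N(0,1+\delta_{ij})$ are independent for $i\le j$. The entries of $X$ are independent of $Z$ and i.i.d.\ from a known prior $\pi$ with mean zero, variance one and bounded support. We fix $\lambda>1$, so that the signal is visible in the spectrum of $Y$, and we use the loss
\[
\ell(\hM,M)=\frac{1}{mn^2}\|\hM-M\|_\F^2 .
\]
When $m=o(n)$, the estimator $\hM=0$ has risk $1+o(1)$. This paper asks how large the rank can be before knowledge of $\pi$ stops helping an efficient algorithm.

Two numbers describe efficient estimation in rank one. For independent $\xi\sim\pi$ and $\omega\sim N(0,1)$, put $\varphi(s)=\E\big(\E[\xi\mid\sqrt s\,\xi+\omega]\big)^2$ and
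\begin{equation}\label{eq:q}
\qp=1-\frac1\lambda,\qquad \qa=\min\{q>0:\varphi(\lambda q)=q\}.
\end{equation}
Optimally scaled PCA has limiting risk $1-\qp^2$. Bayes approximate message passing (AMP), which uses the prior, has limiting risk $1-\qa^2$ \citep{MV21}. The function $\varphi$ is continuous and at most one. Moreover, $\varphi(s)>s/(1+s)$ for $s>0$, because a bounded posterior mean cannot equal the best linear predictor. It follows that $\qa$ is well defined and
\[
1-\qa^2<1-\qp^2 .
\]
For many priors, including the Rademacher prior, $1-\qa^2$ is the rank-one Bayes risk \citep{DAM17,LM19}.

On the statistical side, a growing rank is expected to change nothing. By non-rigorous methods, \citet{PBM24} found that the Bayes risk at rank $m\asymp n^\gamma$ is given by the rank-one formula for every $\gamma\in(0,1)$. \citet{BKR24} proved the corresponding formula for the mutual information when the rank grows slowly.

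Much less is known on the computational side. \citet{PBM24} proposed an efficient algorithm, Decimation AMP, and conjectured that it reaches the rank-one value throughout the sublinear regime when there is no statistical-computational gap in rank one. \citet{SW25} proved that $\lambda=1$ remains the threshold for non-trivial low-degree estimation when the rank grows, but did not determine the error for $\lambda>1$. The exact low-degree error has recently been found in rank one, where it is the AMP error \citep{MW25,Li26,FJSW26}. To our knowledge, at polynomially growing rank there has been neither an efficient algorithm proved to attain $1-\qa^2$ nor a lower bound suggesting that none exists.

The obstacle is a rotation. All $m$ spikes have the same strength, so the leading eigenvectors of $Y$ estimate $X$ only up to an unknown $m\times m$ orthogonal matrix. An entrywise denoiser is useful only after this matrix has been found. For a lower bound there is a second difficulty: the two candidate risks are constants in $(0,1)$, so a bound that loses a constant factor cannot separate them.

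\subsection{Our Contributions}

Define
\[
k=k(\pi)=\min\{j\ge3:\E\xi^j\ne\E\omega^j\}.
\]
This number is finite because $\pi$ has bounded support. Our main result identifies $n^{2/k}$ as the critical rank.

\begin{Theorem}\label{th:main}
Let $\lambda>1$ and $m=\lfloor n^\gamma\rfloor$ with $0<\gamma<1$.
\begin{itemize}
\item[(i)] Suppose $\gamma>2/k$. If $D=\lfloor n^\delta\rfloor$ with $0<\delta<\min\{\gamma/8,\,(\gamma-2/k)/4\}$, then
\[
\lim_{n\to\infty}\ \inf_{\hM\in\R[Y]^{n\times n}_{\le D}}\E\,\ell(\hM,M)=1-\qp^2 .
\]
The infimum is over matrices whose entries are polynomials of degree at most $D$ in the entries of $Y$.
\item[(ii)] Suppose $\gamma<2/k$. For every $\eta>0$, a randomized polynomial-time estimator satisfies
\[
\limsup_{n\to\infty}\E\,\ell(\hM,M)\le1-\qa^2+\eta .
\]
\item[(iii)] For every $\gamma\in(0,1)$, the bound in (ii) is achieved by an estimator that runs in exponential time.
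\end{itemize}
\end{Theorem}

Part (ii) shows that the error conjectured by \citet{PBM24} is efficiently attainable below rank $n^{2/k}$, by an algorithm different from theirs. Parts (i) and (iii) show that the conjecture fails in the low-degree framework above that rank. In this range there is a statistical-computational gap for every bounded centered prior and every $\lambda>1$.

Part (i) is unconditional as a statement about polynomials. Its interpretation for all efficient algorithms rests on the usual heuristic that polynomials of degree $D$ match algorithms of running time $\exp(\widetilde\Theta(D))$ \citep{Hop18}. That heuristic has counterexamples in other models \citep{BHJK25}.

\subsection{From Factor Recovery to Matrix Denoising}

Our question is an analog of that of \citet{LG24} on graphon estimation. They bounded the joint cumulants of a latent-variable prior by induction and inserted the result into the inequality of \citet{SW22}. This showed at once that low-degree polynomials cannot recover the latent labels and cannot substantially improve on the rate of a spectral estimator. We reach similar conclusions, with the columns of $X$ in place of the labels.

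The inequality of \citet{SW22} cannot be used directly here. For the estimand $M_{12}/\sqrt m$, paths of length $d$ contribute about $(m/n)\lambda^d$ to its sum of squared cumulants, so the bound becomes vacuous at logarithmic degree. We keep the cumulants but do not sum their squares. Instead, we assemble the cumulants of a function $g$ of one column into a differential operator $\br g$, and bound its norm under the law of $Y$. An induction on the degree shows that a product of $r$ centered coordinates gives an operator of norm roughly $m^{-r/4}$. The induction has an error term of size $\sqrt n\,m^{-k/4}$, which is small exactly when $m\gg n^{2/k}$.

This bound has two consequences. First, low-degree polynomials cannot estimate the higher moment tensors of the columns, which encode the rotation. Second, $X$ satisfies an approximate Gaussian integration-by-parts identity when tested against such polynomials. The identity says that only the part of $M$ in the leading eigenspace of $Y$ can be estimated, and this gives the PCA risk.

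\subsection{Related Prior Work}

\subsubsection{Low-degree Estimation}
The framework for estimation is due to \citet{SW22}. The last step of our lower bound exhibits a random matrix that is nearly orthogonal to all low-degree estimators, which is a form of the duality method of \citet{SW25}. In rank one, AMP was shown to be optimal at constant degree by \citet{MW25}, at degree $o(n^{1/60})$ by \citet{Li26}, and at degree $o(n)$ under a stability condition by \citet{FJSW26}. The last of these also covers centered priors. Theorem \ref{th:main} shows that this description does not extend to all sublinear ranks. For linear rank, which we do not treat, \citet{Sem24} and \citet{BCKO24} gave evidence that spectral denoising is hard to beat.

\subsubsection{Finding the Rotation}
Rotating principal components towards non-Gaussian directions is a classical idea in factor analysis; see \citet{RZ23}. It is a form of independent component analysis (ICA). \citet{AY23} showed that about $m^2$ samples are the computational requirement for fourth-order ICA in dimension $m$. The sample size $m^{k/2}$ is familiar from the search for a single non-Gaussian direction \citep{MaoW21,DH24}. These results suggest the exponent $2/k$, but they do not bound the error of estimating $XX^\top$, a task that does not ask for the rotation.

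Our algorithm borrows two ideas from the tensor literature. One is to contract two copies of a tensor \citep{HSS15}. The other is to extract components from random contractions \citep{MSS16,SS17}.

\subsection{Organization of the Paper}
Section \ref{sec:prelim} introduces the cumulant operators and the spectral facts that we need. Section \ref{sec:denoise} states the lower bound and the two upper bounds. Section \ref{sec:factor} treats factor recovery, and Section \ref{sec:discuss} gives examples and open questions. The lower bounds are proved in Section \ref{sec:proofs}. The remaining proofs are in the appendices.

\section{Notation and Preliminaries}\label{sec:prelim}

From now on, $m=m_n$ is any sequence with $1\le m\le n^\gamma$, where $\gamma\in(0,1)$ is fixed. The prior is supported on $[-L,L]$, so $L\ge1$. The constants $c,C>0$ depend only on the fixed parameters and may change between lines. All statements are for sufficiently large $n$.

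We write $\|\cdot\|$ for Euclidean and operator norms and $\langle A,B\rangle=\Tr(A^\top B)$. The columns of $X$ are $X_1,\dots,X_m$. We put
\[
\theta=\sqrt{\lambda/n},\quad U=X/\sqrt n,\quad P=UU^\top,\quad z=Z/\sqrt n,\quad y=Y/\sqrt n=\sqrt\lambda P+z .
\]
Let $\cP_d=\R[Y]_{\le d}$ be the polynomials of degree at most $d$ in $(Y_{ij})_{i\le j}$, with the norm $\|F\|_2=(\E F(Y)^2)^{1/2}$ under \eqref{eq:model}.

\subsection{Cumulants as Operators}

Let $\partial_{ij}=\partial_{ji}$ be the derivative in the variable $Y_{ij}$, and set $J_{ij}=\theta(1+\delta_{ij})\partial_{ij}$. These operators commute and lower the degree. Hence every formal power series in them acts on $\cP_D$ as a finite sum, and it is invertible if its constant term is nonzero. For $x\in\R^n$, let
\[
H(x)=\frac12\sum_{i,j}J_{ij}x_ix_j,\qquad\text{so that}\qquad (e^{H(x)}F)(Y)=F(Y+\theta xx^\top).
\]
With $x\sim\pi^{\otimes n}$ and $g\in L^2(\pi^{\otimes n})$, define
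\begin{equation}\label{eq:bracket}
\br g=\E_x\big[g(x)e^{H(x)}\big]\,\big(\E_x e^{H(x)}\big)^{-1}=\sum_\alpha\kappa_\alpha\big(g(x),\theta xx^\top\big)\frac{\partial^\alpha}{\alpha!}.
\end{equation}
Here $\alpha$ ranges over multigraphs on $[n]$, with loops allowed, and $\kappa_\alpha$ is the joint cumulant of $g(x)$ and the entries of $\theta xx^\top$ listed by $\alpha$. These are the cumulants used by \citet{SW22} and \citet{LG24}, computed for one column.

We use the first expression in \eqref{eq:bracket} also when $g$ has coefficients that are polynomials in the $J_{ij}$. All operators $\br g$ commute. For scalar $g$ the constant term of $\br g$ is $\E g$, so $\br g$ lowers the degree when $g$ is centered.

\begin{Proposition}\label{prop:rep}
For $F\in\cP_D$ and $g_1,\dots,g_m\in L^2(\pi^{\otimes n})$,
\[
\E\Big[F(Y)\prod_{\mu=1}^m g_\mu(X_\mu)\,\Big|\,Z\Big]=\E\big[(\br{g_1}\cdots\br{g_m}F)(Y)\mid Z\big].
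\]
\end{Proposition}
\begin{proof}
By independence of the columns, the left side is $\prod_\mu\E_x[g_\mu e^H]F$ evaluated at $Z$. In particular, $\E[G(Y)\mid Z]$ is $(\E_xe^H)^mG$ evaluated at $Z$ for every $G\in\cP_D$. Take $G=\br{g_1}\cdots\br{g_m}F$.
\end{proof}

\subsection{The Leading Eigenspace}

Let $y_*=\sqrt\lambda+1/\sqrt\lambda$ and $t_0=2+(y_*-2)/4$, so that $2<t_0<y_*$. Let $\Pi$ be the projector onto the top $m$ eigenvectors of $y$. Results of the following type are standard \citep{BN11,Hua18}. Appendix \ref{app:spectral} proves the version that we use.

\begin{Lemma}\label{lm:spectral}
With probability at least $1-\exp(-n^c)$,
\[
\|U^\top U-I_m\|\le n^{-c},\qquad \|U^\top\Pi U-\qp I_m\|\le n^{-c},
\]
the top $m$ eigenvalues of $y$ are within $n^{-c}$ of $y_*$, and all other eigenvalues lie in $[-t_0,t_0]$. In addition,
\begin{equation}\label{eq:tail}
\bbP\big(\|y\|+\|U\|^2>Ct\big)\le e^{-nt}\qquad\text{for all }t\ge1 .
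\end{equation}
The constants are uniform for $\lambda$ in compact subsets of $(1,\infty)$.
\end{Lemma}

The lemma implies
\begin{equation}\label{eq:basic}
\E\|P\|_\F^2=m+o(m),\qquad \E\|P^2-P\|_\F^2=o(m),\qquad \E\,\ell(n\qp\Pi,M)\to1-\qp^2 .
\end{equation}

\section{Computational Limits for Matrix Denoising}\label{sec:denoise}

Our lower bound applies to every sequence of degrees with
\begin{equation}\label{eq:D}
1\le D=o\Big(m^{1/8}\wedge\big(m/n^{2/k}\big)^{1/4}\Big).
\end{equation}

\begin{Theorem}\label{th:lower}
Under \eqref{eq:D},
\[
\liminf_{n\to\infty}\ \inf_{\hM\in\R[Y]^{n\times n}_{\le D}}\E\,\ell(\hM,M)\ge1-\qp^2 .
\]
\end{Theorem}

Thus constant-degree polynomials fail to beat PCA as soon as $m/n^{2/k}\to\infty$. Super-logarithmic degrees are covered once $m\ge n^{2/k}\log^5n$.

\subsection{Optimality of the Rank Condition in Theorem \ref{th:lower}}

We now describe an estimator that beats PCA when $m$ is slightly smaller than $n^{2/k}$. Its main subroutine finds the rotation.

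\begin{Proposition}\label{prop:ica}
Let $Q\in\R^{m\times m}$ have columns $a_1,\dots,a_m$ and satisfy $\|Q^\top Q-I_m\|\le n^{-c}$. Suppose we observe $N\asymp n$ independent copies of $Qx+\tau\omega$, where $x\sim\pi^{\otimes m}$ and $\omega\sim N(0,I_m)$ are independent and $0\le\tau\le C$. There is a procedure that returns unit vectors $\hat o_1,\dots,\hat o_m$ such that, for an independent uniform index $\mu\in[m]$,
\[
\min_{j\in[m],\,s=\pm1}\|s\hat o_j-a_\mu\|\to0\qquad\text{in probability, uniformly in }Q\text{ and }\tau .
\]
If $m\le n^{2/k}/\log^4n$, the procedure runs in polynomial time. Otherwise it runs in time $\exp(O(m\log n))$.
\end{Proposition}

Fix a small $\epsilon>0$ with $\lambda'=(1-2\epsilon)\lambda>1$. Define the scalars and functions
\begin{gather*}
b_0^2=\frac{\epsilon\lambda(\lambda'-1)}{2(\lambda'+1)},\qquad b_{t+1}^2=\lambda'\varphi(b_t^2),\qquad b_t>0,\\
f_t(u)=\frac{\E[\xi\mid b_t\xi+\omega=u]}{\sqrt{\varphi(b_t^2)}},\qquad c_t=\E f_t'(b_t\xi+\omega).
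\end{gather*}
Each $f_t$ is bounded and Lipschitz, and it acts on vectors entrywise. If $\pi$ is not symmetric, also fix $\nu\in\R$ with $\E\sin(\nu b_0\xi)>0$.

\begin{algorithm}[ht]
\caption{PCA, rotation and message passing}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $Y,\pi,\lambda,m,\epsilon$ and a number of iterations $T$.
\State (Split) Partition $[n]=I_1\cup I_2\cup I_3$ with $|I_2|=|I_3|=\lfloor\epsilon n\rfloor$. Put $n_1=|I_1|$ and $\lambda_1=\lambda n_1/n$. Write $Y^{ab}$ for the block $I_a\times I_b$.
\State (PCA) Let $V\in\R^{n_1\times m}$ contain the top $m$ orthonormal eigenvectors of $Y^{11}$.
\State (Rotation) Apply Proposition \ref{prop:ica} to the rows of $Y^{21}V/\sqrt{\lambda_1-1}$ to get $\hat o_1,\dots,\hat o_m$.
\State (Restart) Draw $Z'\in\R^{I_3\times I_1}$ with i.i.d.\ $N(0,1)$ entries and put $Y^\pm=(Y^{31}\pm Z')/\sqrt2$. For each $j\in[m]$, let $w_j=Y^+V\hat o_j$ and $h_j^0=(Y^-)^\top w_j/\|w_j\|$. If $\pi$ is not symmetric, choose the sign of $h_j^0$ so that $\sum_i\sin(\nu h^0_{j,i})\ge0$.
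\State (AMP) For each $j$ and $0\le t<T$, compute
\[
h_j^{t+1}=n_1^{-1/2}\,Y^{11}f_t(h_j^t)-c_tf_{t-1}(h_j^{t-1}),
\]
omitting the last term when $t=0$. Let $\hat x_j\in\R^n$ be $f_T(h_j^T)$, normalized to unit length and padded with zeros.
\State \textbf{Output:} $\hM=n\qa\widehat\Pi$, where $\widehat\Pi$ projects onto the span of $\hat x_1,\dots,\hat x_m$.
\end{algorithmic}
\end{algorithm}

The restart step of Algorithm \ref{alg} discards most of the accuracy of PCA. In return, it gives starting points whose noise is independent of $Y^{11}$. Since $\lambda'>1$, AMP regains the lost accuracy in a bounded number of iterations. Running times are counted in real arithmetic, with eigendecompositions and evaluations of $f_t$ as primitives.

\begin{Theorem}\label{th:alg}
For every $\eta>0$ there are constants $\epsilon$ and $T$ for which Algorithm \ref{alg} satisfies
\begin{equation}\label{eq:columns}
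\liminf_{n\to\infty}\ \frac1m\sum_{\mu=1}^m\E\max_{j\in[m]}\frac{(\hat x_j^\top X_\mu)^2}{n}\ge\qa-\frac\eta2
\end{equation}
and $\limsup_n\E\,\ell(\hM,M)\le1-\qa^2+\eta$. The algorithm runs in polynomial time if $m\le n^{2/k}/\log^4n$, and in time $\exp(O(m\log n))$ in general.
\end{Theorem}

\subsection{A Matching Low-degree Polynomial Upper Bound}

The constant in Theorem \ref{th:lower} is attained by a power of $Y$.

\begin{Theorem}\label{th:upper}
Let $j=\lceil C\log n\rceil$ with $C$ large enough. The degree-$j$ estimator $\hM=n\qp(y/y_*)^j$ satisfies $\E\,\ell(\hM,M)\to1-\qp^2$.
\end{Theorem}

Theorems \ref{th:lower}, \ref{th:alg} and \ref{th:upper} together give Theorem \ref{th:main}.

\section{Computational Limits for Factor Recovery}\label{sec:factor}

By \eqref{eq:columns}, the individual columns of $X$ can be estimated efficiently below the critical rank, up to order and sign. For a lower bound we need an estimand that does not depend on the order of the columns. For distinct indices $i_1,\dots,i_r$, let
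\[
S_{i_1\dots i_r}=\frac1{\sqrt m}\sum_{\mu=1}^mX_{i_1\mu}\cdots X_{i_r\mu}.
\]
This variable has mean zero and variance one, and for even $r$ it is also invariant under sign changes of the columns. When $r=2$ it is unchanged by rotations of $X$. When $r\ge3$ it is not.

\begin{Theorem}\label{th:factor}
Under \eqref{eq:D}, for every fixed $r\ge3$,
\[
\inf_{F\in\R[Y]_{\le D}}\E\big(F(Y)-S_{i_1\dots i_r}\big)^2\ge1-m\Big(\frac{25L^2D}{\sqrt m}\Big)^r=1-o(1).
\]
\end{Theorem}

For large $\lambda$, low-degree polynomials therefore estimate the second moment tensor of the columns almost perfectly, while they do no better than the zero estimator on these entries of any higher moment tensor.

\section{Extensions and Discussion}\label{sec:discuss}

\paragraph{Examples.}
Every prior with nonzero third moment has critical rank $n^{2/3}$. The Rademacher and uniform priors have critical rank $n^{1/2}$. The sparse prior that takes the values $\pm p^{-1/2}$ with probability $p/2$ each, and zero otherwise, also has critical rank $n^{1/2}$ unless $p=1/3$. At $p=1/3$ it matches five Gaussian moments, and the critical rank drops to $n^{1/3}$. More generally, the $j$-point Gauss--Hermite prior has $k=2j$ and critical rank $n^{1/j}$. So no exponent $\gamma>0$ is small enough to avoid the gap for all priors.

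\paragraph{What remains open.}
We have not proved a lower bound below the critical rank. In that range Theorem \ref{th:alg} attains the rank-one AMP risk, and we do not claim that this is the best efficient risk for every prior. The degree range in \eqref{eq:D} is probably not optimal. Finally, a window of polylogarithmic width around $n^{2/k}$ separates the algorithm from the lower bound at logarithmic degree.

\section{Proofs of the Lower Bounds in Sections \ref{sec:denoise} and \ref{sec:factor}}\label{sec:proofs}

We first bound the cumulant operators, and then deduce Theorems \ref{th:lower} and \ref{th:factor}. Assume \eqref{eq:D} and set
\[
\rho=5\sqrt D\,m^{-1/4},\qquad \sigma=3L\sqrt{(1+\lambda)D}\,\rho,\qquad \varepsilon_n=\frac{\sqrt D\,\sigma^2}{\rho}+\sqrt n\,\rho\,\sigma^{k-1}.
\]
Then $\rho\le\sigma\le\varepsilon_n$ and
\[
\varepsilon_n\le CD^2m^{-1/4}+C\big(Dn^{1/(2k)}m^{-1/4}\big)^k\to0 .
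\]
We may assume that $m\ge2D$ and $2L\rho\le1$. Define
\[
N_a(F)^2=\frac1{2\theta^2D}\sum_{j=1}^n\|J_{aj}F\|_2^2 .
\]
The first lemma gives two Bessel inequalities. One comes from the noise, and the other from the exchangeability of the columns.

\begin{Lemma}\label{lm:bessel}
Let $F\in\cP_D$.
\begin{itemize}
\item[(i)] $\sum_aN_a(F)^2\le\|F\|_2^2$.
\item[(ii)] If $(g_l)$ is an orthonormal family of centered functions in $L^2(\pi^{\otimes n})$, then
\[
\sum_l\|\br{g_l}F\|_2^2\le\frac{2D}m\|F\|_2^2 .
\]
\end{itemize}
\end{Lemma}
\begin{proof}
Given $X$, the variable $F(Y)$ is a polynomial of degree at most $D$ in $Z$. Its Hermite expansion gives $\sum_{i\le j}(1+\delta_{ij})\|\partial_{ij}F\|_2^2\le D\|F\|_2^2$, which is (i).

For (ii), we may enlarge the family so that, together with the constant $1$, it is an orthonormal basis. Put
\[
s_r(F)=\sum_{l_1,\dots,l_r}\E\Big(\E\big[(\br{g_{l_1}}\cdots\br{g_{l_r}}F)(Y)\mid Z\big]\Big)^2 .
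\]
Each $\br{g_l}$ lowers the degree, so $s_r(F)=0$ for $r>D$. Parseval's identity in the columns of $X$ and Proposition \ref{prop:rep} give $\|F\|_2^2=\sum_r\binom mrs_r(F)$. Also $\sum_ls_r(\br{g_l}F)=s_{r+1}(F)$. Therefore
\[
\sum_l\|\br{g_l}F\|_2^2=\sum_{r=0}^{D-1}\frac{r+1}{m-r}\binom m{r+1}s_{r+1}(F)\le\frac{2D}m\|F\|_2^2 .\qedhere
\]
\end{proof}

\begin{Definition}
An \emph{atom} of order $r$ with support $A\subseteq[n]$, $|A|=r$, is a function $g(x)=\prod_{i\in A}h_i(x_i)$ with $\E h_i(\xi)=0$ and $|h_i|\le1$ on the support of $\pi$. The constant $1$ is the atom of order zero.
\end{Definition}

\begin{Proposition}\label{prop:atom}
For every atom $g$ of order $r$ and every $F\in\cP_D$, we have $\|\br gF\|_2\le\rho^r\|F\|_2$.
\end{Proposition}

Let $(\mathrm I_d)$ denote this statement restricted to $F\in\cP_d$. It holds for $d=0$, because $\br g$ acts on constants as $\E g$. The next two lemmas prepare the step from $d-1$ to $d$. Define the local fields and the \emph{defect}
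\[
v_a=\sum_{j\ne a}J_{aj}x_j,\qquad u_a=v_a+J_{aa}x_a,\qquad e_a(g)=\br{(x_a-u_a)g}.
\]
For a Gaussian prior, $e_a(g)$ would vanish whenever $g$ does not depend on $x_a$.

We use two elementary facts about an atom $g$ of order $r$ with support $A$.
\begin{itemize}
\item[(F1)] If $j\notin A$, then $x_jg$ is $L$ times an atom of order $r+1$. If $j\in A$, then centering $x_jh_j$ gives $x_jg=bg'+2Lg''$, where $|b|\le1$ and $g',g''$ are atoms of orders $r-1$ and $r$. If an atom of order $r'$ is given weight $\rho^{r'}$, the total weight of $x_jg$ is thus at most $L\rho^{r+1}$ in the first case and $2\rho^{r-1}$ in the second.
\item[(F2)] If $r>2D$, then $\br{v_a^pg}=0$ on $\cP_D$ for all $p\ge0$. Indeed, a term of $v_a^pe^H$ with at most $D$ factors $J_{ij}$ involves at most $2D$ coordinates of $x$. It misses some $i\in A$, and $\E h_i=0$.
\end{itemize}

\begin{Lemma}\label{lm:field}
Let $1\le d\le D$ and assume $(\mathrm I_{d-1})$. For every atom $g$ of order $r$, every $a\in[n]$, every $F\in\cP_d$ and all integers $p,q\ge0$ with $p+q\ge1$,
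\[
\|\br{v_a^pg}J_{aa}^qF\|_2\le\sigma^{p+2q}\rho^rN_a(F).
\]
\end{Lemma}
\begin{proof}
First let $q=0$, and use induction on $p$. By (F2) we may assume $r\le2D$. We have
\[
\br{v_a^pg}F=\sum_{j\ne a}\br{v_a^{p-1}x_jg}J_{aj}F,\qquad J_{aj}F\in\cP_{d-1}.
\]
For an atom $g'$ of order $r'$, the operator $\br{v_a^{p-1}g'}$ has norm at most $\sigma^{p-1}\rho^{r'}$ on $\cP_{d-1}$. This is $(\mathrm I_{d-1})$ if $p=1$, and it follows from the induction hypothesis and Lemma \ref{lm:bessel}(i) otherwise. By (F1) and the Cauchy--Schwarz inequality,
\[
\|\br{v_a^pg}F\|_2\le\sigma^{p-1}\big(L\sqrt n\,\rho^{r+1}+2\sqrt{2D}\,\rho^{r-1}\big)\,\theta\sqrt{2D}\,N_a(F).
\]
Since $\sqrt n\rho^2\ge25D$, the second term in parentheses is at most the first. The claim follows from $2L\sqrt{2\lambda D}\,\rho\le\sigma$.

For $q\ge1$, we have $\theta\sqrt{2D}\le\sigma^2$, so $\|J_{aa}^qF\|_2\le\sigma^{2q}N_a(F)$. It remains to apply the case $q=0$, or $(\mathrm I_{d-1})$ if $p=0$, to $J_{aa}^qF\in\cP_{d-1}$.
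\end{proof}

The next lemma is the only place in the lower bound where the definition of $k$ is used.

\begin{Lemma}\label{lm:site}
Let $1\le d\le D$ and assume $(\mathrm I_{d-1})$. Let $F\in\cP_d$, and let $g$ be an atom of order $r$ whose support does not contain $a$. Then
\begin{equation}\label{eq:defect}
\|e_a(g)F\|_2\le C\sigma^{k-1}\rho^rN_a(F).
\end{equation}
If $h$ is centered, $|h|\le1$ and $b=\E[\xi h(\xi)]$, then
\begin{equation}\label{eq:linearize}
\|\br{(h(x_a)-bx_a)g}F\|_2\le C\sigma^2\rho^r\|F\|_2 .
\end{equation}
Finally,
\begin{equation}\label{eq:diag}
\|(\br{x_a^2}-1)F\|_2+\|(e_a(x_a)-1)F\|_2\le C\sigma^2\|F\|_2 .
\end{equation}
\end{Lemma}
\begin{proof}
For a function $h$ that is bounded on the support of $\pi$, let
\[
\psi_h(s,t)=\frac{\E\big[h(\xi)e^{s\xi+t\xi^2/2}\big]}{\E e^{s\xi+t\xi^2/2}} .
\]
This function is analytic and bounded by $C\|h\|_\infty$ on a complex polydisc around zero whose radius depends only on $L$. By Cauchy's estimate, its coefficient of $s^pt^q$ is at most $C^{1+p+2q}\|h\|_\infty$ in absolute value. The operator $H(x)-x_av_a-J_{aa}x_a^2/2$ does not depend on $x_a$. Integrating over $x_a$ first in \eqref{eq:bracket} therefore gives
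\begin{equation}\label{eq:dlr}
\br{h(x_a)g}=\br{\psi_h(v_a,J_{aa})g}.
\end{equation}

Write $\psi_{\rm id}$ for the case $h(\xi)=\xi$. By \eqref{eq:dlr}, $e_a(g)=\br{\psi(v_a,J_{aa})g}$, where
\[
\psi(s,t)=(1-t)\psi_{\rm id}(s,t)-s=\frac{\E\big[(\xi-s-t\xi)e^{s\xi+t\xi^2/2}\big]}{\E e^{s\xi+t\xi^2/2}} .
\]
With $j=p+2q$, the coefficient of $s^pt^q$ in the numerator is $(\E\xi^{j+1}-j\,\E\xi^{j-1})/(p!\,q!\,2^q)$, where the second term is absent if $j=0$. This vanishes for $j\le k-2$, because the first $k-1$ moments of $\pi$ are Gaussian. Hence $\psi$ contains only monomials with $p+2q\ge k-1$. Lemma \ref{lm:field} gives
\[
\|e_a(g)F\|_2\le\sum_{p+2q\ge k-1}C^{1+p+2q}\sigma^{p+2q}\rho^rN_a(F),
\]
and \eqref{eq:defect} follows since $\sigma\to0$.

In $\psi_h-b\psi_{\rm id}$, both the constant term and the coefficient of $s$ vanish. Only monomials with $p+2q\ge2$ remain, and the same argument proves \eqref{eq:linearize}.

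For \eqref{eq:diag}, Lemma \ref{lm:bessel}(ii) bounds the norm of $\br{x_a^2-1}$ by $L^2\sqrt{2D/m}\le L^2\sigma^2$. Now write $e_a(x_a)-1=\br{x_a^2-1}-\br{v_ax_a}-\br{x_a^2}J_{aa}$ and use Lemma \ref{lm:field} on the last two terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:atom}]
Assume $(\mathrm I_{d-1})$, and let $F\in\cP_d$ with $\|F\|_2=1$. The atom of order zero gives the identity operator. Any other atom has the form $h(x_a)g$, where $g$ has order $r$ and support $A$, and $a\notin A$. By (F2) we may assume $r\le2D$. By \eqref{eq:linearize} and $|b|\le1$,
\begin{equation}\label{eq:reduce}
\|\br{h(x_a)g}F\|_2\le\|\br{x_ag}F\|_2+C\varepsilon_n\rho^{r+1}.
\end{equation}

Because $J_{ij}=J_{ji}$ and all the operators commute,
\[
\sum_i\br{x_ax_i}e_i(g)=\sum_i\br{x_ax_i}\br{x_ig}-\sum_{i,j}\br{x_ax_i}J_{ij}\br{x_jg}=\sum_je_j(x_a)\br{x_jg}.
\]
This identity expresses the invariance of $XX^\top$ under a rotation of two columns. We rewrite it as
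\begin{equation}\label{eq:ward}
\br{x_ag}F=\sum_ie_i(g)\br{x_ax_i}F-\sum_i\br{x_ig}\big(e_i(x_a)-\delta_{ia}\big)F .
\end{equation}
The polynomials $\br{x_ax_i}F$ for $i\ne a$ lie in $\cP_{d-1}$. So do the polynomials $(e_i(x_a)-\delta_{ia})F$ for all $i$, since the constant term of $e_i(x_a)$ is $\delta_{ia}$. Thus $(\mathrm I_{d-1})$ applies to them. The functions $(x_ax_i)_{i\ne a}$ are centered and orthonormal, and $x_a/L$ is an atom of order one. Lemma \ref{lm:bessel} and \eqref{eq:defect} therefore give
\begin{equation}\label{eq:sums}
\Big(\sum_{i\ne a}\|\br{x_ax_i}F\|_2^2\Big)^{1/2}\le\sqrt{\frac{2D}m}\le\rho^2,\qquad
\Big(\sum_{i\ne a}\|e_i(x_a)F\|_2^2\Big)^{1/2}\le C\sigma^{k-1}\rho .
\end{equation}
We split the sums in \eqref{eq:ward} into three ranges.

\emph{The index $i=a$.} By \eqref{eq:defect} and \eqref{eq:diag}, the term of the first sum has norm at most $C\sigma^{k-1}\rho^r$. By \eqref{eq:diag} and $(\mathrm I_{d-1})$, the term of the second sum has norm at most $C\sigma^2\rho^{r+1}$. Since $k\ge3$, both are at most $C\varepsilon_n\rho^{r+1}$.

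\emph{The indices $i\in A$.} On $\cP_{d-1}$, the operator $\br{x_ig}$ has norm at most $2\rho^{r-1}$ by (F1). By Lemma \ref{lm:field}, $e_i(g)=(1-J_{ii})\br{x_ig}-\br{v_ig}$ then has norm at most $5\rho^{r-1}$ there. By \eqref{eq:sums} and $|A|\le2D$, the first sum contributes at most
\[
5\rho^{r-1}\sqrt{2D}\sqrt{2D/m}=\tfrac25\rho^{r+1}.
\]
The second sum contributes at most $2\rho^{r-1}\sqrt{2D}\cdot C\sigma^{k-1}\rho\le C\varepsilon_n\rho^{r+1}$.

\emph{The remaining indices.} On $\cP_{d-1}$, the operator $e_i(g)$ has norm at most $C\sigma^{k-1}\rho^r$ by \eqref{eq:defect}, and $\br{x_ig}$ has norm at most $L\rho^{r+1}$. By \eqref{eq:sums}, each sum contributes at most
\[
C\sqrt n\,\sigma^{k-1}\rho^{r+2}\le C\varepsilon_n\rho^{r+1}.
\]

Together with \eqref{eq:reduce}, these bounds give $\|\br{h(x_a)g}F\|_2\le(\frac25+C\varepsilon_n)\rho^{r+1}$, where $C$ does not depend on $d$ or $r$. This proves $(\mathrm I_d)$.
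\end{proof}

We need one more lemma, which allows us to multiply estimators by powers of $y$.

\begin{Lemma}\label{lm:weight}
For every fixed $j$ and every $F\in\cP_D$, we have $\E\big[(1+\|y\|)^jF(Y)^2\big]\le C_j\|F\|_2^2$.
\end{Lemma}
\begin{proof}
Let $F_X(Z)=F(\theta XX^\top+Z)$, and let $\|\cdot\|_Z$ be the $L^2$ norm in $Z$ alone. For $X,X'$ in the support of the prior, we have $F_{X'}=e^BF_X$ with $B=\sum_{i\le l}\Delta_{il}\partial_{il}$ and $|\Delta_{il}|\le2\theta L^2m$. The Hermite bound in the proof of Lemma \ref{lm:bessel}(i) shows that $B$ has $\|\cdot\|_Z$-norm at most $n^3$ on polynomials of degree at most $D$. Hence $\|F_{X'}\|_Z\le en^{3D}\|F_X\|_Z$. Averaging over $X$ gives $\sup_{X'}\|F_{X'}\|_Z\le en^{3D}\|F\|_2$.

Gaussian hypercontractivity states that $\E_ZF_X^4\le9^D\|F_X\|_Z^4$. Therefore $\E F^4\le n^{CD}\|F\|_2^4$. By \eqref{eq:tail} and the Cauchy--Schwarz inequality,
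\[
\E\big[(1+\|y\|)^jF^2\big]\le(1+C)^j\|F\|_2^2+C_je^{-cn}n^{CD}\|F\|_2^2 .
\]
The claim follows because $D\log n=o(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

\paragraph{Step 1: an approximate Stein identity.}
Let $F\in\cP_D$. Gaussian integration by parts in $Z$ gives $\E[M_{lj}J_{il}F]=\theta\,\E[Z_{il}M_{lj}F]$. Proposition \ref{prop:rep} gives $\E[M_{lj}G]=m\,\E[\br{x_lx_j}G]$ for all $G\in\cP_D$. Hence
\[
\E\big[(M-\theta ZM)_{ij}F\big]=m\,\E\big[e_i(x_j)F\big].
\]
By Proposition \ref{prop:atom}, Lemma \ref{lm:site} applies with $d=D$. For $i\ne j$ it bounds the norm of $e_i(x_j)$ by $C\sigma^{k-1}\rho\le n^{-1/2}$, and for $i=j$ it bounds the norm by $2$. Summing over the entries, we obtain for every $f\in\cP_D^{n\times n}$ that
\[
\big|\E\langle M-\theta ZM,f\rangle\big|\le m\sqrt{5n}\,\big(\E\|f\|_\F^2\big)^{1/2}.
\]
Substituting $Z=Y-\theta M$ gives
\[
\frac1n(M-\theta ZM)=\sqrt\lambda\,(y_*I-y)P+\lambda(P^2-P).
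\]
Using \eqref{eq:basic} and $m=o(n)$, we conclude that
\begin{equation}\label{eq:stein}
\big|\E\langle(y_*I-y)P,f\rangle\big|\le o(\sqrt m)\,\big(\E\|f\|_\F^2\big)^{1/2},\qquad\text{uniformly in }f\in\cP_D^{n\times n}.
\end{equation}
Adding a constant to $D$ preserves \eqref{eq:D}, so \eqref{eq:stein} also holds at degree $D+O(1)$.

\paragraph{Step 2: the certificate.}
Let $\hM\in\cP_D^{n\times n}$ and $f=\hM/n$, so that $\ell(\hM,M)=\|f-P\|_\F^2/m$. We may assume $\E\|f\|_\F^2\le5m$, since otherwise the risk exceeds one. Fix an integer $j\ge1$. Let $p(t)=(t/y_*)^j$, and define the polynomial $\tilde p$ by $1-p(t)=(y_*-t)\tilde p(t)$. Put
\[
W=P-p(y)Pp(y)=(I-p(y))P+p(y)P(I-p(y)).
\]
Then
\[
\langle W,f\rangle=\langle(y_*I-y)P,f'\rangle,\qquad f'=\tilde p(y)\big(f+f^\top p(y)\big).
\]
The entries of $f'$ have degree at most $D+2j$, and $\E\|f'\|_\F^2\le C_jm$ by Lemma \ref{lm:weight}. So \eqref{eq:stein} gives $\E\langle W,f\rangle=o(m)$, uniformly in $f$. It follows that
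\[
\E\|P-f\|_\F^2\ge2\E\langle P-f,W\rangle-\E\|W\|_\F^2=\E\|P\|_\F^2-\E\|p(y)Pp(y)\|_\F^2-o(m).
\]
On the event of Lemma \ref{lm:spectral}, we have $\|p(y)^2-\Pi\|\le(t_0/y_*)^{2j}+o(1)$, and hence
\[
\|p(y)Pp(y)\|_\F=\|U^\top p(y)^2U\|_\F\le\sqrt m\,\big(\qp+(t_0/y_*)^{2j}+o(1)\big).
\]
By \eqref{eq:tail}, the complementary event contributes $o(m)$ to the second moment. The limit inferior of the optimal risk is therefore at least $1-(\qp+(t_0/y_*)^{2j})^2$. Letting $j\to\infty$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:factor}}
Write $S=S_{i_1\dots i_r}$. The function $x_{i_1}\cdots x_{i_r}$ is $L^r$ times an atom of order $r$. Propositions \ref{prop:rep} and \ref{prop:atom} give
\[
|\E[SF]|=\sqrt m\,\big|\E[\br{x_{i_1}\cdots x_{i_r}}F]\big|\le\sqrt m\,(L\rho)^r\|F\|_2 .
\]
Hence $\E(F-S)^2\ge1-m(L\rho)^{2r}$. For $r\ge3$, the subtracted term is at most $CD^3/\sqrt m=o(1)$. \qed

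\appendix

\section{Proofs of Lemma \ref{lm:spectral} and Theorem \ref{th:upper}}\label{app:spectral}

\subsection{Proof of Lemma \ref{lm:spectral}}
The bound \eqref{eq:tail} is the usual norm bound for matrices with independent sub-Gaussian entries \citep[Section 4.4]{Ver18}. Also $\|z\|\le t_0$ with probability at least $1-e^{-cn}$.

For a unit vector $w\in\R^m$, the coordinates of $Xw$ are independent, centered and uniformly sub-Gaussian, with variance one. The Hanson--Wright inequality and a $1/4$-net of the sphere show that, for any real symmetric matrix $A$ independent of $X$,
\begin{equation}\label{eq:hw}
\|U^\top AU-n^{-1}(\Tr A)I_m\|\le C\|A\|\,n^{-(1-\gamma)/2}
\end{equation}
with probability at least $1-2\exp(-n^\gamma)$. Taking $A=I$ gives the first claim.

Let $\Gamma$ be the circle with center $y_*$ and radius $(y_*-2)/2$. It stays at a positive distance from $[-t_0,t_0]$. Let $G$ be the Stieltjes transform of the semicircle law, so that $t=G(t)+1/G(t)$. The expected spectral distribution of $z$ is within $O(n^{-1/4})$ of that law in Kolmogorov distance \citep{Bai93}. By Gaussian concentration of Lipschitz linear statistics, $n^{-1}\Tr(t-z)^{-1}=G(t)+O(n^{-c})$ with probability at least $1-\exp(-n^c)$, for each $t\in\Gamma$. Apply \eqref{eq:hw} to the real and imaginary parts of $(t-z)^{-1}$, and take a union bound over a $1/n$-net of $\Gamma$. This gives
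\[
B(t):=U^\top(t-z)^{-1}U=G(t)I_m+O(n^{-c}),\qquad\text{uniformly on }\Gamma .
\]
The function $1-\sqrt\lambda G$ vanishes only at $y_*$. By the Woodbury identity, $t-y$ is invertible on $\Gamma$ and
\[
U^\top(t-y)^{-1}U=B(t)\big(I_m-\sqrt\lambda B(t)\big)^{-1}=\frac{G(t)}{1-\sqrt\lambda G(t)}I_m+O(n^{-c}).
\]
Since $G(y_*)=\lambda^{-1/2}$ and $G'(y_*)=-1/(\lambda-1)$, the scalar function has a simple pole at $y_*$ with residue $\qp$. Let $\Pi'$ be the spectral projector of $y$ for the interior of $\Gamma$. Integrating against $1$ and against $(t-y_*)^2$ gives
\[
U^\top\Pi'U=\qp I_m+O(n^{-c}),\qquad U^\top\Pi'(y-y_*I)^2U=O(n^{-c}).
\]
The first relation shows that $\Pi'$ has rank at least $m$. By interlacing, all but the top $m$ eigenvalues of $y$ lie in $[-t_0,t_0]$. Hence $\Pi'=\Pi$. Write $\Pi=VV^\top$, where the columns of $V$ are eigenvectors. The square matrix $V^\top U$ has a bounded inverse by the first relation. The second relation then places the top $m$ eigenvalues within $O(n^{-c/2})$ of $y_*$. \qed

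\subsection{Proof of Theorem \ref{th:upper}}
On the event of Lemma \ref{lm:spectral},
\[
\|(y/y_*)^j-\Pi\|_\F^2\le m(Cjn^{-c})^2+n(t_0/y_*)^{2j}=o(m).
\]
By \eqref{eq:tail}, $\E\|y\|^{4j}\le n^{O(1)}$. The Cauchy--Schwarz inequality shows that the complementary event contributes $o(1)$ to the expectation. The result follows from \eqref{eq:basic}. \qed

\section{Proof of Proposition \ref{prop:ica}}

Let $O$ be the orthogonal polar factor of $Q$, with columns $o_1,\dots,o_m$. Then $\|Q-O\|\le n^{-c}$, so it suffices to approximate the $o_\mu$.

\paragraph{Step 1: an unbiased tensor.}
From three independent observations $r,r',r''$, form the complex vector $\zeta=r+\ii(r'+r'')/\sqrt2$. We can write $\zeta=[Q,\ \tau I_m]\,\zeta^0$, where $\zeta^0\in\mathbb C^{2m}$ has independent coordinates. Let $\kappa_j$ be the $j$th cumulant of $\pi$. Each of the first $m$ coordinates of $\zeta^0$ has $j$th cumulant $\kappa_j(1+2(\ii/\sqrt2)^j)$, which vanishes for $1\le j<k$. So its moments of orders $1,\dots,k-1$ vanish, and its $k$th moment has real part
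\[
\bar\kappa=\kappa_k\big(1+2^{1-k/2}\re\ii^k\big)\ne0 .
\]
For the last $m$ coordinates, all moments of positive order vanish. Therefore
\[
\E\big[\re\zeta^{\otimes k}/\bar\kappa\big]=\bar S:=\sum_\mu a_\mu^{\otimes k}.
\]

For a real tensor $B$, group the monomials of $\langle B,(\zeta^0)^{\otimes k}\rangle$ by the set of coordinates that they involve. If this set has at least two elements, then every exponent is less than $k$, and the group has mean zero in each of its coordinates. Hence the centered groups are orthogonal. Each group contains at most $k^k$ terms, so the variance is at most $C\|B\|_\F^2$. The same bound holds for $\zeta$, since $[Q,\ \tau I_m]$ has bounded norm.

In Steps 2--4, assume $m\le n^{2/k}/\log^4n$, and put $R=\lceil2\log_2n\rceil$. Divide the sample into $2R$ batches of $\lfloor N/(6R)\rfloor$ triples. The average of $\re\zeta^{\otimes k}/\bar\kappa$ over one batch is a symmetric tensor $S=\bar S+E$ with
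\begin{equation}\label{eq:noise}
\E\langle E,B\rangle^2\le v\|B\|_\F^2\quad\text{for every fixed }B,\qquad v=\frac{C\log n}n .
\end{equation}

\paragraph{Step 2: projecting onto diagonal matrices.}
Define
\[
\cD(W)=\sum_\mu(o_\mu^\top Wo_\mu)\,o_\mu o_\mu^\top .
\]
This is an orthogonal projector of rank $m$ on $\R^{m\times m}$. For $l\in[m]^{k-2}$, let $S_l$ be the symmetric matrix obtained by fixing the first $k-2$ indices of $S$. Given tensors $S=\bar S+E$ and $S'=\bar S+E'$ from two batches, define the self-adjoint map
\[
\Phi(W)=\sum_{l\in[m]^{k-2}}S_lWS_l' .
\]
We claim that, for every fixed $W$,
\begin{equation}\label{eq:Phi}
\E\|\Phi(W)-\cD(W)\|_\F^2\le\delta_n^2\|W\|_\F^2,\qquad\delta_n=C\log^{-5}n .
\end{equation}

The term of $\Phi(W)$ without noise is $Q[K\circ(Q^\top WQ)]Q^\top$, where $\circ$ is the entrywise product and $K_{\mu\mu'}=(a_\mu^\top a_{\mu'})^{k-2}=\delta_{\mu\mu'}+O(n^{-c})$. It differs from $\cD(W)$ by at most $Cn^{-c}\|W\|_\F$ in Frobenius norm.

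The term $\sum_l\bar S_lWE_l'$ equals $Q$ times the matrix with entries $\langle E',a_\mu^{\otimes(k-2)}\otimes W^\top a_\mu\otimes\mathbf e_j\rangle$, where $\mathbf e_j$ is the $j$th standard basis vector. By \eqref{eq:noise}, its expected squared norm is at most $Cmv\|W\|_\F^2$. The other mixed term is bounded in the same way.

For the last term, apply \eqref{eq:noise} first to $E'$ and then to $E$:
\[
\E\Big(\sum_lE_lWE_l'\Big)_{ij}^2\le v\sum_{l,b}\E(E_lW)_{ib}^2\le v^2m^{k-2}\|W\|_\F^2 .
\]
Summing over $i,j$ gives $v^2m^k\|W\|_\F^2$. Since $m^k\le n^2/\log^{12}n$, this proves \eqref{eq:Phi}.

\paragraph{Step 3: reducing the total error.}
The $2R$ batches give independent maps $\Phi_t=\cD+\Xi_t$ for $t\in[R]$. Let $\Psi=\Phi_R\cdots\Phi_1$, and write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm of maps on $\R^{m\times m}$. If a map $\mathcal A$ is independent of $\Xi_t$, then \eqref{eq:Phi} gives $\E\|\Xi_t\mathcal A\|_\HS^2\le\delta_n^2\,\E\|\mathcal A\|_\HS^2$. By self-adjointness, the same bound holds for $\mathcal A\Xi_t$.

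Expand the product $\Psi$ into words. Consider a word with $j$ factors $\Xi_t$ and at least one factor $\cD$. Starting from that $\cD$ and multiplying outwards shows that its root mean square norm is at most $\delta_n^j\sqrt m$. The word without $\cD$ has root mean square norm at most $\delta_n^Rm$. Hence
\begin{equation}\label{eq:Psi}
\big(\E\|\Psi-\cD\|_\HS^2\big)^{1/2}\le\big((1+\delta_n)^R-1\big)\sqrt m+\delta_n^Rm\le C\sqrt m\,\log^{-4}n .
\end{equation}

\paragraph{Step 4: joint diagonalization.}
Draw independent matrices $G_1,\dots,G_R\in\R^{m\times m}$ with i.i.d.\ $N(0,1)$ entries. Let $B_t$ be the symmetric part of $\Psi(G_t)$, and let
\[
\bar B_t=\cD(G_t)=\sum_\mu\beta_{t\mu}o_\mu o_\mu^\top .
\]
The $\beta_{t\mu}$ are i.i.d.\ $N(0,1)$. By \eqref{eq:Psi}, $\E\|B_t-\bar B_t\|_\F^2\le Cm\log^{-8}n$. Let $P_t^+$ project onto the positive eigenspace of $B_t$, and put $P_t^-=I-P_t^+$. Define $\bar P_t^\pm$ from $\bar B_t$ in the same way.

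If $B_t$ has eigenpairs $(\alpha_i,w_i)$, then every function $\phi$ satisfies
\[
\|\phi(B_t)-\phi(\bar B_t)\|_\F^2=\sum_{i,\mu}\big(\phi(\alpha_i)-\phi(\beta_{t\mu})\big)^2(w_i^\top o_\mu)^2 .
\]
Comparing the indicator of $(0,\infty)$ with the identity function gives, for every $u>0$,
\[
\|P_t^+-\bar P_t^+\|_\F^2\le u^{-2}\|B_t-\bar B_t\|_\F^2+\#\{\mu:|\beta_{t\mu}|\le u\}.
\]
With $u=\log^{-8/3}n$, the expectation of the right side is at most $Cm\log^{-8/3}n$.

For $s\in\{+,-\}^R$, put $K_s=P_R^{s_R}\cdots P_1^{s_1}$ and $\bar K_s=\bar P_R^{s_R}\cdots\bar P_1^{s_1}$. We use the standard hybrid argument for sequences of projective measurements:
\[
K_s-\bar K_s=\sum_{t=1}^RP_R^{s_R}\cdots P_{t+1}^{s_{t+1}}\big(P_t^{s_t}-\bar P_t^{s_t}\big)\bar P_{t-1}^{s_{t-1}}\cdots\bar P_1^{s_1}.
\]
Sum the squared Frobenius norm of the $t$th term over $s$. Removing the outer projectors one at a time by the Pythagorean theorem leaves $2\|P_t^+-\bar P_t^+\|_\F^2$. Therefore
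\[
\E\sum_s\|K_s-\bar K_s\|_\F^2\le CR^2m\log^{-8/3}n=:\eta_n^4m,\qquad\eta_n\to0 .
\]
Call $s$ bad if $\|K_s-\bar K_s\|_\F>\eta_n$. By Markov's inequality, with probability at least $1-\eta_n$ there are at most $\eta_nm$ bad strings. With probability at least $1-m^22^{-R}=1-o(1)$, the $m$ sign patterns of $(\beta_{t\mu})_{t\le R}$ are distinct. In that case, each $o_\mu o_\mu^\top$ occurs exactly once among the $\bar K_s$, and all other $\bar K_s$ are zero.

The procedure selects the $m$ strings with the largest $\|K_s\|_\F$ and returns a top left singular vector of each selected $K_s$. If $s$ is not bad, then $\|K_s\|_\F\ge1-\eta_n$ when $\bar K_s\ne0$, and $\|K_s\|_\F\le\eta_n$ otherwise. So at least $(1-2\eta_n)m$ selected strings are not bad and have $\bar K_s\ne0$. By Wedin's theorem, their singular vectors are within $C\eta_n$ of distinct vectors $o_\mu$, up to sign. This proves the claim. The tensors have $m^k\le n^2$ entries and there are $2^R\le2n^2$ strings, so the running time is polynomial.

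\paragraph{Step 5: exhaustive search for larger ranks.}
Now let $m\le n^\gamma$ be arbitrary. Take a $1/n$-net of the unit sphere of $\R^m$ with at most $(Cn)^m$ points. For each $u$ in the net, let $\hat t(u)$ be the average over all triples of $\re(u^\top\zeta)^k/\bar\kappa$, with each term clipped to $[-\log^kn,\log^kn]$. The variables $u^\top\zeta$ are uniformly sub-Gaussian, so clipping changes the mean by $O(1/n)$. Hoeffding's inequality, a union bound and $\|Q-O\|\le n^{-c}$ show that, with probability tending to one,
\[
\max_u\Big|\hat t(u)-\sum_\mu(o_\mu^\top u)^k\Big|\le\eta_n':=\frac1{\log n}.
\]
Keep the net points with $|\hat t(u)|\ge1-2\eta_n'$. Since $|\sum_\mu(o_\mu^\top u)^k|\le\max_\mu|o_\mu^\top u|$, every kept point is within $o(1)$ of some $\pm o_\mu$. Conversely, the net point nearest to each $o_\mu$ is kept. A maximal family of kept points whose pairwise inner products are at most $1/2$ in absolute value therefore contains exactly one approximation of each $o_\mu$, up to sign. \qed

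\section{Proof of Theorem \ref{th:alg}}

We use the rank-one state evolution theorem in the following form.

\begin{Proposition}[\citealp{BM11,DM14}; see also {\citealp[Section 3]{FVRS22}}]\label{prop:se}
Let $x\sim\pi^{\otimes N}$, let $\omega^0\sim N(0,I_N)$, and let $Z$ be $N\times N$ noise as in \eqref{eq:model}, all independent. Put $\widetilde W=\sqrt{\lambda'}\,xx^\top/N+Z/\sqrt N$ and
\[
\tilde h^0=b_0x+\omega^0,\qquad \tilde h^{t+1}=\widetilde Wf_t(\tilde h^t)-c_tf_{t-1}(\tilde h^{t-1}),
\]
omitting the last term when $t=0$. For every fixed $t$ and every bounded Lipschitz function $\phi$, as $N\to\infty$,
\[
\frac1N\sum_{i=1}^N\phi(x_i,\tilde h_i^t)\to\E\,\phi(\xi,b_t\xi+\omega)\qquad\text{in probability}.
\]
\end{Proposition}

The theorem is often stated with the empirical average of $f_t'(\tilde h^t)$ in place of its limit $c_t$. The two versions are equivalent, because the $f_t$ are Lipschitz and $\|\widetilde W\|=O(1)$. Since $\E f_t(b_t\xi+\omega)^2=1$ and $\E[\xi f_t(b_t\xi+\omega)]=\varphi(b_t^2)^{1/2}$, it gives
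\begin{equation}\label{eq:se}
\frac{(x^\top f_t(\tilde h^t))^2}{N\|f_t(\tilde h^t)\|^2}\to q_t:=\varphi(b_t^2).
\end{equation}

Below, $X^a$ denotes the rows of $X$ in $I_a$. The index $\mu$ is uniform on $[m]$ and independent of everything else. All $o(\cdot)$ and $O(\cdot)$ terms are in probability, and for vectors they refer to the Euclidean norm.

\paragraph{Step 1: the rotation.}
The block $Y^{11}$ follows model \eqref{eq:model} with parameters $n_1$ and $\lambda_1\to\lambda'$. Put
\[
Q=\frac{\theta\,V^\top X^1}{\sqrt{\lambda_1-1}} .
\]
By Lemma \ref{lm:spectral}, $\|Q^\top Q-I_m\|\le n^{-c}$ with probability tending to one. Given $X^1$ and $Z^{11}$, the rows of $Y^{21}V/\sqrt{\lambda_1-1}$ are independent copies of $Qx+(\lambda_1-1)^{-1/2}\omega$. So Proposition \ref{prop:ica} applies. Let $(j,s)$ minimize $\|s\hat o_j-Q\mathbf e_\mu\|$. Then
\begin{equation}\label{eq:align}
s\,\theta(X^1)^\top V\hat o_j=s\sqrt{\lambda_1-1}\;Q^\top\hat o_j=\sqrt{\lambda'-1}\;\mathbf e_\mu+o(1).
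\end{equation}

\paragraph{Step 2: the restart.}
We have $Y^\pm=(\theta/\sqrt2)X^3(X^1)^\top+Z^\pm$. The matrices $Z^+$ and $Z^-$ have i.i.d.\ $N(0,1)$ entries. They are independent of each other, of $X$, and of all variables used in Step 1. By \eqref{eq:align},
\[
sw_j=\sqrt{(\lambda'-1)/2}\;X^3\mathbf e_\mu+\omega^++o(\sqrt n),
\]
where $\omega^+=sZ^+V\hat o_j$ is standard Gaussian and independent of $X$. Put $n_3=|I_3|$. We have $\|(X^3)^\top X^3/n_3-I_m\|=o(1)$ and $\|(X^3)^\top\omega^+\|=O(\sqrt{mn})=o(n)$. Hence
\[
\frac{\|w_j\|^2}{n_3}=\frac{\lambda'+1}2+o(1),\qquad \frac{s(X^3)^\top w_j}{n_3}=\sqrt{\frac{\lambda'-1}2}\;\mathbf e_\mu+o(1).
\]
Write $x=X^1\mathbf e_\mu$. By the definition of $b_0$, the vector $h_j^0$ satisfies, before its sign is chosen,
\begin{equation}\label{eq:init}
sh_j^0=b_0x+\omega^0+o(\sqrt n),\qquad\omega^0=s(Z^-)^\top w_j/\|w_j\| .
\end{equation}
Given $X$, $Z^+$ and the variables of Step 1, the vector $\omega^0$ is standard Gaussian. In particular, it is independent of $(X,Z^{11},\mu)$.

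If $\pi$ is symmetric, then each $f_t$ is odd, so the sign of $h_j^0$ affects only the sign of $\hat x_j$. Otherwise,
\[
\frac1{n_1}\sum_i\sin(\nu sh^0_{j,i})\to e^{-\nu^2/2}\,\E\sin(\nu b_0\xi)>0,
\]
so the algorithm chooses the sign $s$ with probability tending to one. In both cases we may assume that AMP starts from the right side of \eqref{eq:init}.

\paragraph{Step 3: comparison with rank one.}
Let $W=Y^{11}/\sqrt{n_1}$. Build $\widetilde W$ and $\tilde h^t$ as in Proposition \ref{prop:se} from $x$, $\omega^0$ and $Z^{11}$. Let $X'$ be $X^1$ with column $\mu$ removed. The vector $f_t(\tilde h^t)$ has bounded entries and is independent of $X'$, so $\E\|(X')^\top f_t(\tilde h^t)\|^2\le Cmn$. Since $\|X'\|=O(\sqrt n)$ and $\lambda_1\to\lambda'$,
\[
\|(W-\widetilde W)f_t(\tilde h^t)\|=O(\sqrt m)+o(\sqrt n)=o(\sqrt n).
\]
We also have $\|W\|=O(1)$, and the $f_t$ are Lipschitz. Induction on $t$, starting from \eqref{eq:init}, gives $\|h_j^t-\tilde h^t\|=o(\sqrt n)$ for all $t\le T$. By \eqref{eq:se}, $(\hat x_j^\top X_\mu)^2/n\to(1-2\epsilon)q_T$ in probability. By Fatou's lemma, the left side of \eqref{eq:columns} is at least $(1-2\epsilon)q_T$.

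\paragraph{Step 4: the choice of $\epsilon$ and $T$.}
We may assume $\eta<\qa$. For small $\epsilon$,
\[
\varphi(\lambda'q)>q\qquad\text{for all }q\in(0,\qa-\eta/4].
\]
For $q\le\qp/2$ this follows from $\varphi(s)>s/(1+s)$. On the rest of the interval it follows from the definition of $\qa$ and uniform continuity. Since $q_0>0$ and $q_{t+1}=\varphi(\lambda'q_t)$, the sequence $(q_t)$ increases while it is in this interval, and it cannot converge there. So $q_T>\qa-\eta/4$ for some finite $T$. Taking also $\epsilon\le\eta/8$ proves \eqref{eq:columns}.

Finally, $\widehat\Pi$ has rank at most $m$, and $\|\widehat\Pi X_\mu\|^2\ge\max_j(\hat x_j^\top X_\mu)^2$. Therefore
\[
\ell(\hM,M)=\frac1m\|\qa\widehat\Pi-P\|_\F^2\le\qa^2+\frac{\|P\|_\F^2}m-\frac{2\qa}{m}\sum_{\mu=1}^m\max_j\frac{(\hat x_j^\top X_\mu)^2}n .
\]
By \eqref{eq:basic} and \eqref{eq:columns}, the limit superior of the risk is at most $1-\qa^2+\eta$. All steps other than the rotation take polynomial time, so the bounds on the running time follow from Proposition \ref{prop:ica}. \qed

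\end{document}
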